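\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\bfe}{{\mathbf{e}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\rSh}{{\mathrm{Sh}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\od}{{\mathrm{od}}}
\newcommand{\ev}{{\mathrm{ev}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

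\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[The index of the Shimura lift]{A class number formula for the
Shimura correspondence on Kohnen's plus space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the index of the Shimura lift from Kohnen's plus space of
weight $k+\frac12$ to the cusp forms of level one and weight $2k$, both
taken over $\bbZ$. At every prime $p>2k$, its square is the product of
the twisted central $L$-values divided by a determinant of periods. We
apply this to Shintani lifts and to quadratic twists modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$ be an integer. Let $\calS$ be the lattice of cusp forms of
weight $2k$ for $\SL_2(\bbZ)$ with Fourier coefficients in $\bbZ$. Let
$\calS^+$ be the lattice of cusp forms $\sum c(n)q^n$ of weight
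$k+\frac12$ for $\Gamma_0(4)$ such that $c(n)\in\bbZ$, and $c(n)=0$
unless $(-1)^kn\equiv 0,1 \pmod 4$. Kohnen \cite{K1} proved that
$\calS^+\otimes\bbC$ and $\calS\otimes\bbC$ are isomorphic Hecke
modules. Loke and Savin \cite{LS} explained the plus condition locally:
it singles out a two dimensional type at the prime $2$, the
pseudo-spherical type, which takes the place of the spherical vector.
In particular the two lattices have the same rank $d$. For every
fundamental discriminant $D$ with $(-1)^kD>0$ they are connected by the
Shimura lift
\[
\rSh_D:\calS^+\to\calS,\qquad
\sum_n c(n)q^n\mapsto
\sum_n\Big(\sum_{m\mid n}\chi_D(m)m^{k-1}c(n^2|D|/m^2)\Big)q^n .
\]
Our aim is to determine $|\det\rSh_D|$. This integer is the order of the
cokernel of $\rSh_D$ if the cokernel is finite, and is $0$ otherwise.

For a normalized eigenform $f$ of weight $2k$ put
\[
L^*(f,D)=(k-1)!\,\pi^{-k}|D|^{k-1/2}L(f,\chi_D,k).
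\]
If $g=\sum c(n)q^n$ is a corresponding eigenform in $\calS^+\otimes\bbR$,
then the Kohnen--Zagier form \cite{KZ1} of Waldspurger's theorem reads
\begin{equation}\label{eqKZ}
L^*(f,D)=c(|D|)^2\,\frac{\langle f,f\rangle}{\langle g,g\rangle}.
\end{equation}
The difficulty in using \eqref{eqKZ} over $\bbZ$ lies in the Petersson
norm of $g$. The ratio of the two norms is an algebraic multiple of a
period of $f$. The integrality of theta lifts, studied by Prasanna
\cite{P1}, bounds the $p$-adic valuation of this multiple from below. To
bound it from above is the same as to show that the twisted $L$-values
are not all highly divisible by $p$. The theorems of Ono and Skinner
\cite{OS} and Bruinier \cite{Br} on the $c(|D|)$ modulo $p$ do not
control this common factor. Prasanna \cite{P2} suggested, for elliptic
curves, that it is governed by congruences between forms of half
integral weight.

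Taking the odd part of the period polynomial maps $\calS$ onto a lattice
in the real space of odd period polynomials. Let $\Omega$ be its
covolume relative to the lattice of those with coefficients in $\bbZ$.
Our main result, Theorem \ref{Tmain}, is the formula
\begin{equation}\label{eqmain}
\frac{1}{\Omega}\prod_f L^*(f,D)=u_k\,(\det\rSh_D)^2,
\end{equation}
where $u_k$ is independent of $D$ and is a unit in $\bbZ[1/(2k)!]$. The
left side is the algebraic part of the central value for the motive of
$\calS$ twisted by $\chi_D$. The Bloch--Kato conjecture interprets it,
up to torsion and local factors, as the order of a Tate--Shafarevich
group. Thus \eqref{eqmain} resembles the expression of a class number as
the index of the cyclotomic units. It holds at every prime $p>2k$,
ordinary or not, Eisenstein or not. We do not determine the factors of
$u_k$ at smaller primes, and we treat only level one.

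The proof expresses three covolumes as values of zeta functions of
Selberg type. In Section \ref{S3} we compute Gram determinants of vector
valued cusp forms by differentiating with respect to the weight. The
result is an arithmetic Riemann--Roch formula of the kind found in
\cite{TZ} and \cite{FP}. The idea of comparing such formulas across a
correspondence of automorphic forms appears in the work of Freixas i
Montplet \cite{Fr} on the Jacquet--Langlands correspondence. The Gram
determinant of $\calS$ is given by the Selberg zeta function of the
modular group, which is a product $Z_+Z_-$ of an even and an odd factor.
In Section \ref{S4} we show that the zeta function of the
pseudo-spherical type, which gives the Gram determinant of $\calS^+$, is
$Z_+$. This identity is the geometric side of the Shimura correspondence
for Maass forms, and was considered by Arakawa \cite{Ar}. We give a
direct proof. In Section \ref{S5} we express $Z_-(k)/Z_+(k)$ through
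periods. This is in the spirit of Fried's theorem \cite{Fd}, and it
builds on the relation between Mayer's transfer operator and period
polynomials described in \cite{LZ}.

We combine the three computations in Section \ref{S6}. There we also
draw two consequences for a prime $p>2k$ which does not divide the
Bernoulli number $B_{2k}$. First, the Shintani lifts of integral period
polynomials generate $\calS^+\otimes\bbZ_p$. Second, at a prime above
$p$, the greatest common divisor of the algebraic parts of the
$L^*(f,D)$ is the congruence number of $f$ divided by that of $g$. This
is an exact relation of the kind suggested in \cite{P2}.

\section{Lattices and period polynomials}\label{S2}

Let $\Gamma=\PSL_2(\bbZ)$ act on the upper half plane $\calH$, with its
invariant measure $d\mu$. We write $y=\Im z$, $Sz=-1/z$, $Tz=z+1$,
$U=TS$ and $\bfe(x)=e^{2\pi ix}$. Let $R=\bbZ[1/(2k)!]$. For non-zero
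real numbers we write $a\approx b$ if some positive integral power of
$|a/b|$ is a unit of $R$. The norms in \eqref{eqKZ} are
\[
\langle f,f\rangle=\int_{\Gamma\backslash\calH}|f|^2y^{2k}d\mu,\qquad
\langle g,g\rangle=\frac16\int_{\Gamma_0(4)\backslash\calH}
|g|^2y^{k+1/2}d\mu .
\]
Let $\Gr$ and $\Gr^+$ be the Gram determinants of $\calS$ and $\calS^+$.
A basis of a space of $q$-series is called {\it monic} if its members
have distinct leading exponents and leading coefficients $1$. All monic
bases have the same Gram determinant.

\begin{lemma}\label{Lmonic}
The $R$-modules $\calS\otimes R$ and $\calS^+\otimes R$ have monic bases.
\end{lemma}

\begin{proof}
For $\calS$ take the powers of the discriminant function, each
multiplied by a monomial in $E_4$ and $E_6$. By \cite[Proposition 1]{K1}
the plus forms with $k$ of a fixed parity, cuspidal or not, are a free
module over $\bbC[E_4(4z),E_6(4z)]$ on two forms with integral
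coefficients. These begin with $1+2q$ and $1-10q$ if $k$ is even, and
with $1+56q^3$ and $1-88q^3$ if $k$ is odd. Multiply them by monic bases
in integral weight. If two of the products have the same leading term,
replace one of them by their difference divided by $12$ or $144$.
Finally discard the form with constant term $1$.
\end{proof}

Let $\Theta$ be the column vector with entries
$\sum_{x\in\mu/2+\bbZ}q^{x^2}$, $\mu=0,1$. It satisfies
$\Theta(\gamma z)=\sigma(\gamma)(cz+d)^{1/2}\Theta(z)$ with unitary
matrices $\sigma(\gamma)$. In such formulas $(c,d)$ is the bottom row of
$\gamma\in\SL_2(\bbZ)$, and we use principal branches. The multiplier
$\sigma$ is the classical form of the pseudo-spherical type. To a plus
form $g$ attach the vector $\vec g$ with entries
$\sum_{(-1)^kn\equiv\mu\,(4)}c(n)q^{n/4}$. This identifies
$\calS^+\otimes\bbC$ with the space of cusp forms of weight $k+\frac12$
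and multiplier $\sigma$ if $k$ is even, and $\bar\sigma$ if $k$ is odd.
(See \cite[\S5]{EZ}. The argument there applies to both parities.) A
comparison of Rankin--Selberg residues gives
$\int_{\Gamma\backslash\calH}|\vec g|^2y^{k+1/2}d\mu
=2^{2k+1}\langle g,g\rangle$.

Let $\chi$ be the character of order $6$ of $\Gamma$ by which
$\eta^4dz$ transforms, where $\eta$ is Dedekind's function. Let $\rho_0$
be the representation of $\Gamma$ by which $\Theta/\eta$ transforms.
Evaluating at $T$ gives $\det\rho_0=\chi$, so that
$\bar\rho_0\cong\rho_0\chi^{-1}$. Hence $f/\eta^{4k}$ transforms by
$\chi^{-k}$, and $\vec g/\eta^{2k+1}$ by $\rho_0\chi^{j(k)}$, where
\begin{equation}\label{eqj}
j(k)=-k/2\ \text{ for even }k,\qquad j(k)=-(k+3)/2\ \text{ for odd }k.
\end{equation}

\smallskip

Let $w=2k-2$ and let $V$ be the module of polynomials of degree at most
$w$ over $R$, with the action $(P|\gamma)(z)=(cz+d)^wP(\gamma z)$. It has
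a perfect, invariant, symmetric pairing
\[
\Big[\sum p_nz^n,\sum q_nz^n\Big]=\sum_n(-1)^n\binom wn^{-1}p_nq_{w-n}.
\]
Let $W\subset V$ be defined by $P|(1+S)=P|(1+U+U^2)=0$. It is the sum of
its odd part $W^\od$ and its even part $W^\ev$. For
$f\in\calS\otimes\bbR$ write
\[
\int_0^{i\infty}f(z')(z-z')^w\,dz'=r_f^\od(z)+i\,r_f^\ev(z).
\]
The two polynomials are real, and for a real polynomial $Q$ the real and
imaginary parts of $\int_0^{i\infty}fQ\,dz$ are $[r_f^\od,Q]$ and
$[r_f^\ev,Q]$. Put $\overline W=W^\ev/R(1-z^w)$. By the Eichler--Shimura
theorem (see \cite{KZ2}), $r^\od$ and $r^\ev$ map $\calS\otimes\bbR$
isomorphically onto $W^\od\otimes\bbR$ and $\overline W\otimes\bbR$. Let
$\Omega$ and $\Omega'$ be the absolute values of their determinants,
with respect to $\calS$ and to the polynomials with coefficients in
$\bbZ$.

\begin{lemma}\label{LW}
Let $p>2k$ be a prime.
\begin{enumerate}[(i)]
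\item $W/pW$ is the full solution space of the equations of $W$ in
$V/pV$.
\item Over $R$ and over $\bbF_p$, the even part of $W$ is defined in $V$
by the equation
\begin{equation}\label{eq3term}
\psi(z)-\psi(z+1)+z^w\psi(1+1/z)=0 .
\end{equation}
\item The formula $\{P,\psi\}=[P,\psi|T]$ defines a perfect pairing of
$W^\od$ with $\overline W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\bbQ$ or $\bbF_p$. A $T$-invariant element of $V$ is
constant, so $V^S\cap V^U=0$. By duality the map $V\to V^S\oplus V^U$
whose kernel is $W$ is surjective. This proves (i).

If $\psi$ is even and $\psi|S=-\psi$, then \eqref{eq3term} is the
relation $\psi|(1+U+U^2)=0$ at $-z$. Conversely \eqref{eq3term} implies
$z^w\psi(1/z)=-\psi(z)$, and then $\psi=\psi|T+\psi|T'$ where
$T'=TST=ST^{-1}S$. The two expressions for $T'$ give
\[
\psi|(T^{-1}-1)=\psi|TS=\psi|S(1-T^{-1}).
\]
Thus $\psi|(1+S)$ is fixed by $T$ and $S$, so it vanishes and $\psi$ is
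even. This proves (ii).

The form $[P,Q|(T-T^{-1})]$ on $W$ vanishes if $P$ and $Q$ have the same
parity, and is $2\{P,Q\}$ on $W^\od\times W^\ev$. Let $P$ be in its
radical. We have $P|(T-T^{-1})\equiv P|(U^2-U)$ modulo $V^S$, and
$W^\perp=V^S+V^U$. So $P|(U^2-U)=a+b$ with $a\in V^S$, $b\in V^U$. The
element $v=P/2-a/6$ satisfies $v|(1-S)=P=v|(1-U)$. It is therefore fixed
by $T$, and $P$ is a multiple of $1-z^w$. The radical is non-zero since
$W^\ev$ has rank $d+1$ and $W^\od$ has rank $d$. This proves (iii).
\end{proof}

Haberland's formula, in the form \cite[Theorem 3.3]{PP}, says that
$\langle f_1,f_2\rangle$ equals $\{r_{f_1}^\od,r_{f_2}^\ev\}$ times a
unit of $\bbZ[1/6]$ which depends only on $k$. By Lemma \ref{LW}(iii),
\begin{equation}\label{eqHab}
\Gr\approx\Omega\,\Omega'.
\end{equation}

\section{Gram determinants in real weight}\label{S3}

Let $\rho$ be a unitary representation of $\Gamma$ on $\bbC^n$ such that
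$\rho(T)$ is diagonal with distinct entries $\bfe(a_j)$. The function
$\Phi=\log(y|\eta|^4)$ is $\Gamma$-invariant. For real $r>2$ consider
the holomorphic functions $\phi:\calH\to\bbC^n$ such that
\[
\phi(\gamma z)=\rho(\gamma)\phi(z),\qquad
\|\phi\|^2=\int_{\Gamma\backslash\calH}|\phi|^2e^{r\Phi}d\mu<\infty .
\]
Equivalently, $\phi\eta^{2r}$ is a cusp form of weight $r$. Let
$\Gr_\rho(r)$ be the Gram determinant of a monic basis of this space. By
Section \ref{S2},
\begin{equation}\label{eqGr}
\Gr\approx\Gr_{\chi^{-k}}(2k),\qquad
\Gr^+\approx\Gr_{\rho_0\chi^{j(k)}}(k+\tfrac12).
\end{equation}

We define a factor for each kind of conjugacy class. A hyperbolic
$\gamma\in\Gamma$ will be represented by a matrix of positive trace. Let
$N(\gamma)$ be the square of its larger eigenvalue, and let $m(\gamma)$
be its exponent as a power of a primitive element. Define
$\vartheta(\gamma)\in\bbR$ by
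$2\log\eta(\gamma z)=2\log\eta(z)+\log(cz+d)+i\vartheta(\gamma)$.
Summing over the hyperbolic classes, put
\begin{equation}\label{eqZrho}
\log Z_\rho(r)=-\sum_\gamma
\frac{\overline{\tr\rho(\gamma)}\,e^{-ir\vartheta(\gamma)}}{m(\gamma)}
\cdot\frac{N(\gamma)^{-r/2}}{1-N(\gamma)^{-1}} .
\end{equation}
Note that $\rho(\gamma)e^{ir\vartheta(\gamma)}$ is the multiplier of
$\phi\eta^{2r}$.

Let $z_2=i$ and $z_3=e^{\pi i/3}$. A generator of the stabilizer of
$z_\nu$ acts on the tangent space by a root of unity $\zeta$ of order
$\nu$. Write its eigenvalues under $\rho$ as
$\zeta^{b_1},\dots,\zeta^{b_n}$. Let $\langle b\rangle$ be the residue
of $b$ in $\{0,\dots,\nu-1\}$, and put
\[
\beta_{\nu,m}=\frac1\nu\sum_{j=1}^n
\Big(\frac{\nu-1}2-\langle b_j-m\rangle\Big),\qquad
E_\nu(x)=e^{x\beta_{\nu,0}\Phi(z_\nu)}
\prod_{m=0}^{\nu-1}\Gamma\Big(\frac{x+m}\nu\Big)^{\beta_{\nu,m}} .
\]
Finally let $\alpha_j\in(0,1]$ be congruent to $a_j+r/12$ modulo $1$.
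With $G$ denoting Barnes' function, put
\[
K(x,\alpha)=\Big(\frac{\Gamma(\alpha)}{\sqrt{2\pi}}\Big)^{x}
\Big(\frac{\Gamma(x)}{(4\pi)^x}\Big)^{\frac12-\alpha},\qquad
I(x)=e^{Ax^2}\Big(\frac{(2\pi)^x\Gamma(x)^x}{G(1+x)^2}\Big)^{\frac1{12}} .
\]
Here $A$ is an absolute constant which is fixed in the proof below.

\begin{prop}\label{PRR}
There is a constant $c_\rho>0$ such that, for all $r>2$ and $x=r-1$,
\[
\Gr_\rho(r)=c_\rho\,Z_\rho(r)\,E_2(x)E_3(x)\,I(x)^n
\prod_{j=1}^nK(x,\alpha_j).
\]
\end{prop}

\begin{proof}
Suppose that $r$ increases through a value $r_0$ at which $\alpha_j=1$.
Then $\alpha_j$ drops to $0$, and the monic basis gains one element,
given by the Eisenstein series of weight $r_0$. As $r\downarrow r_0$ its
squared norm is asymptotic to $\Gamma(x)(4\pi\alpha_j)^{-x}$, while all
other inner products have finite limits. The ratio
$K(x,\alpha_j)/K(x,1)$ has the same asymptotic behaviour. So the
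quotient of the two sides is continuous in $r$, and it suffices to
compare logarithmic derivatives between such values. There
\begin{equation}\label{eqvar}
\frac{d}{dr}\log\Gr_\rho(r)=\int_{\Gamma\backslash\calH}B\,\Phi\,d\mu,
\qquad B=\sum_\phi|\phi|^2e^{r\Phi},
\end{equation}
where $\phi$ runs over an orthonormal basis. Let
\[
\Phi(z,z')=\log\frac{z-\bar z'}{2i}+2\log\eta(z)+2\,\overline{\log\eta(z')}.
\]
This extends $\Phi$ from the diagonal, so it is invariant under the
diagonal action of $\Gamma$. The Poincar\'e series for the Bergman
kernel is
\[
B(z)=\frac{x}{4\pi}\sum_{\gamma\in\Gamma}\overline{\tr\rho(\gamma)}\,
e^{r(\Phi(z,z)-\Phi(\gamma z,z))}.
\]
On the standard fundamental domain the absolute values of the terms with
$c\ne0$ add up to $O(y^{2-r})$, and $\Phi=O(y)$. Hence these terms can be
integrated one at a time, with absolute convergence locally uniformly in
$r>2$. We group the terms into conjugacy classes and unfold.

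\smallskip
{\it Hyperbolic classes.} Conjugate $\gamma$ to $z\mapsto e^lz$ and
write $\vartheta=\vartheta(\gamma)$. In the new coordinate
$\Phi(z,z')=\log\frac{z-\bar z'}{2i}+F(z)+\overline{F(z')}$, where $F$
is holomorphic and $F(e^lz)-F(z)=-l/2+i\vartheta$. Let $\xi=\Re z/y$.
Then
\[
e^{r(\Phi(z,z)-\Phi(\gamma z,z))}
=e^{-ir\vartheta}\big(\cosh\tfrac l2-i\xi\sinh\tfrac l2\big)^{-r}.
\]
The function $F(z)-(-\frac12+\frac{i\vartheta}l)\log z$ is invariant
under $\gamma$. So the mean of $\Phi$ over dilations is a constant plus
\[
-\Big(\frac12+\frac{i\vartheta}l\Big)\log(1+i\xi)
-\Big(\frac12-\frac{i\vartheta}l\Big)\log(1-i\xi).
\]
We must integrate the product against $\frac l{m(\gamma)}d\xi$. The
constant and the second logarithm contribute $0$, as one sees by closing
the contour in the upper half plane. Integration by parts and the
residue at $\xi=i$ give
\[
\int_\bbR\big(\cosh\tfrac l2-i\xi\sinh\tfrac l2\big)^{-r}\log(1+i\xi)\,d\xi
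=-\frac{2\pi e^{-xl/2}}{x\sinh\frac l2}.
\]
Thus the class contributes
\[
\frac{\overline{\tr\rho(\gamma)}}{m(\gamma)}\,
\Big(\frac l2+i\vartheta\Big)\frac{e^{-r(l/2+i\vartheta)}}{1-e^{-l}},
\]
which is the derivative of its term in \eqref{eqZrho}.

\smallskip
{\it Elliptic classes.} Use the disc model centered at $z_\nu$, and let
$u$ be the square of the Euclidean radius. If $\gamma$ is the rotation
by $\zeta\ne1$, the exponential in $B$ is $v^r$ with
$v=(1-u)/(1-\zeta u)$. Since $\Phi-\log(1-u)$ is harmonic, the mean of
$\Phi$ on a circle is $\Phi(z_\nu)+\log(1-u)$. The class contributes
$\overline{\tr\rho(\gamma)}/\nu$ times
\[
x\int_0^1v^r\big(\Phi(z_\nu)+\log(1-u)\big)\frac{du}{(1-u)^2}
=\frac1{1-\zeta}\Big(\Phi(z_\nu)-\sum_{m\ge0}\frac{\zeta^m}{x+m}\Big).
\]
Here we used $xv^r(1-u)^{-2}du=-d(v^x)/(1-\zeta)$, integrated by parts,
and used $d\log(1-u)=dv/(v(1-\zeta v))$. Now
$\sum_{\zeta\ne1}\zeta^{-b}/(1-\zeta)=\frac{\nu-1}2-\langle b\rangle$.
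Therefore the classes at $z_\nu$ contribute
$\beta_{\nu,0}\Phi(z_\nu)-\sum_{m\geq0}\beta_{\nu,m}/(x+m)$, which is
$E_\nu'/E_\nu$.

\smallskip
{\it The identity and the parabolic classes.} Cut off the fundamental
domain at height $Y$. The constant term of $\Phi$ is $\log y-\pi y/3$.
So the identity contributes
$\frac{nx}{4\pi}(A_0-\frac\pi3\log Y)+o(1)$ for an absolute constant
$A_0$. By Lipschitz's formula, the powers of $T$ contribute
$\sum_j\kappa_j(y)$ to $B$, where
\[
\kappa_j(y)=\frac{y^r}{\Gamma(x)}\sum_{a\in\alpha_j+\bbZ,\ a>0}
(4\pi a)^xe^{-4\pi ay}.
\]
The parabolic classes therefore give, up to $o(1)$, the sum over $j$ of
\[
\int_0^Y\Big(\kappa_j(y)-\frac x{4\pi}\Big)
\Big(\log y-\frac{\pi y}3\Big)\frac{dy}{y^2}
=M_j'(-1)-\frac\pi3M_j(0).
\]
Here $M_j(s)=\int_0^Y(\kappa_j-\frac x{4\pi})y^{s-1}dy$ is holomorphic
for $\Re s>-r$. Up to an error which decays exponentially in $Y$, it is
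\[
(4\pi)^{-s-1}\zeta(s+1,\alpha_j)\frac{\Gamma(r+s)}{\Gamma(x)}
-\frac x{4\pi}\frac{Y^s}s ,
\]
with the Hurwitz zeta function. Write $\Psi=\Gamma'/\Gamma$. We have
$\zeta(0,\alpha)=\frac12-\alpha$,
$\zeta'(0,\alpha)=\log(\Gamma(\alpha)/\sqrt{2\pi})$ and
$\zeta(1+s,\alpha)=s^{-1}-\Psi(\alpha)+O(s)$. The terms $\log Y$ cancel.
Together with its share of the identity, the index $j$ contributes
\begin{multline*}
\log\frac{\Gamma(\alpha_j)}{\sqrt{2\pi}}
+\Big(\frac12-\alpha_j\Big)(\Psi(x)-\log4\pi)\\
+\frac x{12}\big(\Psi(\alpha_j)-\Psi(x+1)+\log4\pi\big)+\frac{A_0x}{4\pi}.
\end{multline*}
Since $d\alpha_j/dr=1/12$, this is $\frac d{dr}\log K(x,\alpha_j)$ plus
\[
\frac1{12}\big(\log\Gamma(x)-x\Psi(x+1)\big)+\frac{A_0x}{4\pi}.
\]
The logarithmic derivative of $G(1+x)$ is
$\frac12\log2\pi+\frac12-x+x\Psi(x)$. So the last expression is $I'/I$
for $A=A_0/8\pi-1/12$. This completes the evaluation of \eqref{eqvar}.
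\end{proof}

\section{Zeta function of the pseudo-spherical type}\label{S4}

Let $\delta$ run over the hyperbolic conjugacy classes of $\PGL_2(\bbZ)$,
that is, those of matrices with an eigenvalue greater than $1$. Define
$N(\delta)$ and $m(\delta)$ as before, but in $\PGL_2(\bbZ)$. For $s>1$
put
\begin{equation}\label{eqZpm}
\log Z_+(s)=-\sum_\delta\frac1{m(\delta)}\cdot
\frac{N(\delta)^{-s}}{1-\det\delta\cdot N(\delta)^{-1}} .
\end{equation}
Define $Z_-$ by inserting the factor $\det\delta$ in each term. Then
$Z_+Z_-$ is the Selberg zeta function of $\Gamma$ (see \cite{Ma},
\cite{Ef}). In particular
\begin{equation}\label{eqZ1}
Z_{\chi^{-k}}(2k)=Z_+(k)Z_-(k).
\end{equation}

\begin{prop}\label{PZ}
We have $Z_{\rho_0\chi^{j(k)}}(k+\frac12)=Z_+(k)$.
\end{prop}

We first need the character of $\sigma$. Formulas of the following kind
are well known (see \cite{SZ}), but we include a proof because the exact
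phase matters. Write $\gamma'={}^t\gamma^{-1}$ and
$(a,b)\wedge(a',b')=ab'-a'b$. The form $Q(v)=\gamma'v\wedge v$ has
discriminant $t^2-4$, where $t=\tr\gamma$. This matches the conjugacy
classes of trace $t$ with the $\SL_2(\bbZ)$-classes of all integral
binary forms of that discriminant.

\begin{lemma}\label{Lchar}
Let $t>2$ and let $M$ be either $t-2$ or $t+2$. Then
\[
\tr\sigma(\gamma)=M^{-3/2}\sum_{v\in(\bbZ/M\bbZ)^2}\bfe(Q(v)/M).
\]
\end{lemma}

\begin{proof}
For Schwartz functions on $\bbR$ put
$\pi(a,b)F(x)=\bfe(2bx+ab)F(x+a)$ and
$\delta_\mu(F)=\sum_{x\in\mu/2+\bbZ}F(x)$. Then
$\pi(v)\pi(v')=\bfe(v\wedge v')\pi(v+v')$. Poisson summation and
orthogonality of characters give
\begin{gather*}
\sum_{v\in\bbZ^2}\langle\pi(v)F_1,F_2\rangle
=\frac12\sum_{\mu}\delta_\mu(F_1)\overline{\delta_\mu(F_2)},\\
\int_{\bbR^2/\bbZ^2}\delta_\mu(\pi(\xi)F)\,
\overline{\delta_{\mu'}(\pi(\xi)F)}\,d\xi=
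\begin{cases}\|F\|^2&\text{if }\mu=\mu',\\0&\text{otherwise.}\end{cases}
\end{gather*}
Let $\calU_+$ be the operator of the Weil representation which takes
$\bfe(zx^2)$ to $(cz+d)^{-1/2}\bfe(\gamma z\cdot x^2)$. Let $\calU_-$ be
its composite with $x\mapsto-x$. Both act on $(\delta_0,\delta_1)$ by
$\sigma(\gamma)$, and
$\calU_\pm\pi(v)\calU_\pm^{-1}=\pi(\pm\gamma'v)$. Hence, if $\|F\|=1$,
\[
\frac12\tr\sigma(\gamma)=\int_{\bbR^2/\bbZ^2}\sum_{v\in\bbZ^2}
\langle\pi(v)\calU_\pm\pi(\xi)F,\pi(\xi)F\rangle\,d\xi .
\]
Let $M=t\mp2$ and $\xi_v=(1\mp\gamma')^{-1}v$. Then
$\pi(v)\calU_\pm=\bfe(Q(v)/M)\,\pi(\xi_v)\calU_\pm\pi(\xi_v)^{-1}$, and
the scalar depends only on $\xi_v$ modulo $\bbZ^2$. So the right side
unfolds to
\[
\sum_{v\in\bbZ^2/(1\mp\gamma')\bbZ^2}\bfe(Q(v)/M)\cdot
\int_{\bbR^2}\langle\calU_\pm\pi(\xi)F,\pi(\xi)F\rangle\,d\xi .
\]
To compute the integral, conjugate $\gamma$ to a diagonal matrix with
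positive entries $\lambda^{\pm1}$. Then
$\calU_\pm F(x)=\lambda^{1/2}F(\pm\lambda x)$. By Fourier inversion the
integral is $\lambda^{1/2}/(2|\lambda\mp1|)=1/(2\sqrt M)$ for every $F$
of norm $1$. Finally $M\bbZ^2$ has index $M$ in $(1\mp\gamma')\bbZ^2$.
\end{proof}

Let $\Delta>0$ be a non-square discriminant. For a form $Q$ of
discriminant $\Delta$, let $\varepsilon_Q>1$ be the eigenvalue of its
fundamental automorph in $\SL_2(\bbZ)$. Put
$H(\Delta)=\sum_Q\log\varepsilon_Q$, summed over all classes, and
\[
H_\sigma(t)=\sum_{\tr\gamma=t}\tr\sigma(\gamma)\log\varepsilon_Q .
\]

\begin{lemma}\label{Lclass}
Let $t>2$. If $t+2n=u^2$ with $n=\pm1$ and a positive integer $u$, then
$H_\sigma(t)=uH(u^2-4n)$. If neither $t+2$ nor $t-2$ is a square, then
$H_\sigma(t)=0$.
\end{lemma}

\begin{proof}
Let $R_\Delta(m)$ be the number of $\SL_2(\bbZ)$-classes of pairs
$(Q,v)$ with $Q$ of discriminant $\Delta$ and $Q(v)=m$. Let
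$n_\Delta(a)$ be the number of $b$ modulo $2a$ with
$b^2\equiv\Delta\pmod{4a}$. By \cite[Proposition 3]{Za},
\[
\sum_{m\ge1}R_\Delta(m)m^{-s}=\zeta(2s)\sum_{a\ge1}n_\Delta(a)a^{-s}
=\zeta(s)L(s,\Delta).
\]
Here $L(s,\Delta)=\sum l_\Delta(m)m^{-s}$ is $L(s,\chi_{\Delta_0})$
times a Dirichlet polynomial, and $\Delta_0$ is the discriminant of
$\bbQ(\sqrt\Delta)$. The function $l_\Delta$ is multiplicative, with
$l_\Delta(p^j)=\sum_{i\le j}(-1)^{j-i}n_\Delta(p^i)$. Directly from the
definition, $n_{p^{2e}\Delta}(p^i)$ is $p^{\lfloor i/2\rfloor}$ for
$i<2e$, and is $p^en_\Delta(p^{i-2e})$ for $i\geq 2e$. It follows that
\begin{equation}\label{eql}
l_{u^2\Delta}(u^2m)=u\,l_\Delta(m).
\end{equation}

The region $0<Q\le1$ has area $\log\varepsilon_Q/\sqrt\Delta$ modulo the
automorphs of $Q$. Counting its lattice points gives
$H(\Delta)=\sqrt\Delta\,L(1,\Delta)$. Now let $\Delta=t^2-4$. Counting
in residue classes modulo $M$ and using Lemma \ref{Lchar}, we find that
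$H_\sigma(t)/\sqrt{\Delta M}$ is the residue at $s=1$ of
\[
\sum_m\frac{R_\Delta(m)\bfe(m/M)}{m^s}
=\sum_{a\bmod M}\Big(\sum_{m\equiv a\,(M)}\frac{l_\Delta(m)}{m^s}\Big)
\Big(\sum_{m'\geq1}\frac{\bfe(am'/M)}{m'^s}\Big).
\]
Suppose that $\Delta_0\nmid M$. Then $\chi_{\Delta_0}$ has mean zero on
each residue class modulo a divisor of $M$, so the first factor is
regular at $s=1$. The second has a pole only if $a=0$. Thus
\begin{equation}\label{eqHs}
H_\sigma(t)=\sqrt{\Delta M}\,\sum_{M\mid m}l_\Delta(m)m^{-s}\Big|_{s=1}.
\end{equation}
Since $\Delta_0\ge5$, it divides at most one of $t\pm2$.

If $t+2n=u^2$, then $\Delta_0$ divides the discriminant $t-2n=u^2-4n$.
So we may take $M=u^2$, and \eqref{eql} and \eqref{eqHs} give the first
assertion. Otherwise choose $M$ not divisible by $\Delta_0$, and a prime
$p$ which divides $M$ to an odd exact power $2e+1$. Let
$\Delta'=\Delta/p^{2e}$. If $p$ is odd, it divides $\Delta'$ exactly
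once. If $p=2$, then $\Delta'\equiv8$ or $12\pmod{16}$. In all cases
$l_{\Delta'}(m)=0$ for $p\mid m$. By \eqref{eql} every term of
\eqref{eqHs} vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PZ}]
The multiplier in \eqref{eqZrho} is $\sigma$ or $\bar\sigma$, and
$H_\sigma(t)$ is real. Write $t=\lambda^2+\lambda^{-2}$ with
$\lambda>1$. The classes of trace $t$ contribute
\[
-\frac{H_\sigma(t)}{2\log\lambda}\cdot\frac{\lambda^{-2k-1}}{1-\lambda^{-4}}.
\]
By Lemma \ref{Lclass} this vanishes unless $u=\lambda+n\lambda^{-1}$ is
an integer for a sign $n$, which is then unique. In that case it equals
\[
-\frac{H(u^2-4n)}{2\log\lambda}\cdot\frac{\lambda^{-2k}}{1-n\lambda^{-2}}.
\]
A $\GL_2(\bbZ)$-class of matrices $\delta$ of trace $u$ and determinant
$n$ gives either two classes of forms, with
$\lambda=\varepsilon_Q^{m(\delta)}$, or one, with
$\lambda=\varepsilon_Q^{m(\delta)/2}$. So the sum of $1/m(\delta)$ over
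these classes is $H(u^2-4n)/(2\log\lambda)$, and we obtain \eqref{eqZpm}.
\end{proof}

\section{Transfer operator at $s=1-k$}\label{S5}

In this section we prove the following relation by computing the leading
term of $Z_-$ at $s=1-k$ in two ways.

\begin{prop}\label{Pper}
We have $\sqrt\pi\,Z_-(k)/Z_+(k)\approx\Omega^2/\Gr$.
\end{prop}

\begin{lemma}\label{LFE}
The function $Z_-$ has order $d$ at $s=1-k$. Its leading coefficient
$Z^*$ there satisfies $Z^*\approx\pi^{d+1/2}Z_-(k)$.
\end{lemma}

\begin{proof}
Let $\frac14+t_j^2$ be the eigenvalues of the odd Maass cusp forms for
$\Gamma$. We use their trace formula, due to Venkov \cite{Ve}; see also
\cite{MS}. For the usual even test functions $h$, with
$\hat h(u)=\frac1{2\pi}\int h(t)e^{-itu}dt$, it states that
\[
\sum_jh(t_j)=\int_\bbR h(t)\omega(t)\,dt+\sum_\delta
\frac{\det\delta\,\log N(\delta)}{m(\delta)}\cdot
\frac{\hat h(\log N(\delta))}{N(\delta)^{1/2}-\det\delta\,N(\delta)^{-1/2}},
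\]
where
\[
\omega(t)=\frac{t\tanh\pi t}{24}
+\frac1{\cosh\pi t}\Big(\frac1{16}+\frac{\cosh\frac{\pi t}3}{6\sqrt3}\Big)
-\frac{3\log2+\Psi(\frac12+it)+\Psi(\frac12-it)}{8\pi}.
\]
Put $v=s-\frac12$ and take $h(t)=(t^2+v^2)^{-1}-(t^2+1)^{-1}$. Continue
from $v$ to $-v$. The left side is unchanged, and the integral acquires
the residue term $-2\pi\omega(iv)/v$. Hence
$\frac d{ds}\log(Z_-(1-s)/Z_-(s))=4\pi\omega(iv)$. Integrating from
$s=\frac12$ we get, for real $s$,
\begin{multline*}
\Big|\frac{Z_-(1-s)}{Z_-(s)}\Big|
=2^{-\frac{3v}2}\Big|\frac{\Gamma(1-s)}{\Gamma(s)}\Big|^{\frac12}
\Big|\tan\frac{\pi s}2\Big|^{\frac14}
\Big|\frac{\sin\frac{\pi s}3}{\sin\frac{\pi(1-s)}3}\Big|^{\frac13}\\
\times|\cos\pi v|^{\frac v6}
\exp\Big(-\frac16\int_0^v\log|\cos\pi t|\,dt\Big).
\end{multline*}
Let $s=k-\epsilon$ with $\epsilon\downarrow0$. The last integral tends
to $-(k-\frac12)\log2$. The gamma factor is asymptotic to
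$\epsilon^{-1/2}/(k-1)!$. By the dimension formula for cusp forms, the
product of the three trigonometric factors is asymptotic to
$(\pi\epsilon)^{d+1/2}$ times rational powers of $2$ and $3$.
\end{proof}

Let $\calB$ be the Banach space of functions which are continuous on the
disc $|z-1|\le\frac32$ and holomorphic inside. Mayer's operator
\[
(\calL_sh)(z)=\sum_{n\ge1}(z+n)^{-2s}h\Big(\frac1{z+n}\Big)
\]
is nuclear of order zero on $\calB$. It continues meromorphically in
$s$, with $\calL_sz^j=\zeta(2s+j,z+1)$, and
$Z_\pm(s)=\det(1\mp\calL_s)$. See \cite{Ma}, \cite{Ef} and
\cite[Chapter IV]{LZ}. At $s=1-k$ it has a simple pole whose residue
takes values in the constants.

We remove this pole as follows. Identify $z^2\calB$ with the quotient of
$\calB$ by the span of $1$ and $z$. Let $A_\epsilon$ be the operator on
$z^2\calB$ obtained by applying $1+\calL_{1-k+\epsilon}$ and passing to
this quotient. It is holomorphic at $\epsilon=0$. Telescoping gives the
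two identities
\begin{equation}\label{eqtel}
\begin{gathered}
(1+\calL_s)\big(1-(z+1)^{-2s}\big)=1,\\
((1+\calL_s)h)(0)-((1+\calL_s)h)(1)=h(0).
\end{gathered}
\end{equation}
In the source, replace the basis vector $z$ by $(1-(z+1)^{-2s})/2s$. In
the target, replace the coordinate $h'(0)$ by $h(1)-h(0)$. Both changes
are unipotent of rank one. By \eqref{eqtel}, one column of $1+\calL_s$
then has the single entry $1/2s$, and one row has the single entry $-1$.
Expanding along them, we obtain
\begin{equation}\label{eqA}
Z_-(s)=\pm\frac{\det A_\epsilon}{2s},\qquad s=1-k+\epsilon .
\end{equation}

Let $V'\subset V$ be spanned by $z^2,\dots,z^w$. The values
$\zeta(j-w,z+1)$ are given by Bernoulli polynomials, so $A_0$ preserves
the $R$-module $V'$.

\begin{lemma}\label{Lker}
\begin{enumerate}[(i)]
\item The determinant of $A_0$ on $z^2\calB/(V'\otimes\bbC)$ is $Z_+(k)$.
\item The kernel of $A_0$ on $V'$ consists of the $\psi(z+1)$ with
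$\psi\in W^\ev$ and $\psi'(1)=0$. It is isomorphic to $\overline W$. The
cokernel is free of rank $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bol's identity, taking $w+1$ derivatives carries $\calL_{1-k}$, acting
modulo $V\otimes\bbC$, to $-\calL_k$. Generalized eigenfunctions with
non-zero eigenvalue extend beyond the disc, so the two operators have
the same non-zero eigenvalues with multiplicities. This proves (i).

For (ii) we work over $\bbQ$ or $\bbF_p$ with $p>2k$. By \eqref{eqtel},
$A_0h=0$ if and only if the polynomial $(1+\calL_{1-k})h$ is constant.
Taking its first difference, this means that
\[
h(z)-h(z+1)+(z+1)^wh(1/(z+1))=0 ,
\]
which is \eqref{eq3term} for $\psi(z)=h(z-1)$. Every solution of
\eqref{eq3term} vanishes at $1$, and the derivative of $1-z^w$ at $1$ is
a unit. By Lemma \ref{LW} the kernel is as stated and has dimension $d$
over each of these fields. So the cokernel over $R$ has no torsion.
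\end{proof}

From now on $\epsilon$ is real, and functions are real on the real axis.
For $f\in\calS\otimes\bbR$ put
\[
\ell_f(h)=\Im\int_0^1f(z)h(z)\,dz .
\]
Integrals between cusps are taken along geodesics in $\calH$. The
substitution $z\mapsto1/\bar z$ shows that
\begin{equation}\label{eqinv}
\int_0^1f(z)h(z)\,dz=\overline{\int_1^{i\infty}f(z)z^wh(1/z)\,dz}.
\end{equation}
We have $\ell_f(1)=0$. The quotient of $\calB$ by $1$ and $z$ is also
the space of $h$ with $h(0)=h(1)$, modulo constants. In this way we
regard $\ell_f$ as a functional on the target of $A_\epsilon$.

\begin{lemma}\label{Lder}
We have $\ell_f\circ A_0=0$. If $h=\psi(z+1)$ is in the kernel of $A_0$,
then
\[
\frac d{d\epsilon}\ell_f(A_\epsilon h)\Big|_{\epsilon=0}
=-\frac\pi3\{r_f^\od,\psi\}.
\]
\end{lemma}

\begin{proof}
For $s>\frac12$, periodicity of $f$ gives
$\int_0^1f\,\calL_sh\,dz=\int_1^{i\infty}f(z)z^{-2s}h(1/z)\,dz$. Indeed
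the integral from an integer $N$ to $i\infty$ is $O(N^{-2s})$. This
identity continues to all $s$. By \eqref{eqtel} and \eqref{eqinv},
\[
\ell_f(A_\epsilon h)=\ell_f\big((1-z^{2\epsilon})h\big),\qquad h\in z^2\calB .
\]
This proves the first assertion, and the derivative in the second is
$-2J$, where $J=\Im\int_0^1f(z)\psi(z+1)\log z\,dz$. By \eqref{eqinv}
and \eqref{eq3term} we also have
$J=\Im\int_1^{i\infty}f(z)(\psi(z+1)-\psi(z))\log z\,dz$. Add the two
expressions, and apply $z\mapsto-\bar z$ to the resulting integral from
$0$ to $i\infty$. With $\lambda(z)=\log z-\pi i/3$ we get
\[
2J=\Im\int_0^{i\infty}f(z)\psi(z-1)\Big(\lambda-\frac{2\pi i}3\Big)dz
-\Im\int_1^{i\infty}f(z)\psi(z)\Big(\lambda+\frac{\pi i}3\Big)dz .
\]

We claim that the terms with $\lambda$ cancel. Let $C$ be the path from
$0$ to $i\infty$. For $a,b,c\in\bbZ/3\bbZ$ put
\[
F(a,b,c)=\int_{U^{-a}C}f\cdot(\psi|U^b)\cdot(\lambda\circ U^c)\,dz .
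\]
This is unchanged if $1$ is added to all three variables. Its sum over
$a$ vanishes by Cauchy's theorem, and its sum over $b$ vanishes because
$\psi\in W$. Its sum over $c$ vanishes because $\sum_c\lambda\circ U^c$
is constant and is zero at $z_3$. So the Fourier transform of $F$ is
supported on $\pm(1,1,1)$, and $F$ depends only on $a+b+c$. The two
integrals with $\lambda$ are $-F(0,2,0)$ and $-F(2,0,0)$. This proves
the claim, and
\[
2J=-\frac{2\pi}3[r_f^\od,\psi|T^{-1}]-\frac\pi3[r_f^\od,\psi|T]
=\frac\pi3\{r_f^\od,\psi\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pper}]
By Lemma \ref{Lker}(ii), after composition with an automorphism of the
$R$-module $V'$, the operator $A_0$ acts on $V'$ as the projection onto
a complement of its kernel. Extend the automorphism by the identity on
$z^{w+1}\calB$. Since $Z_+(k)\ne0$, the eigenvalue $0$ is then
semisimple of multiplicity $d$. First order perturbation theory and
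\eqref{eqA} give
\[
Z^*\approx Z_+(k)\det\Big(\frac d{d\epsilon}
\ell_i(A_\epsilon h_j)\Big|_{\epsilon=0}\Big).
\]
Here the $h_j$ are an $R$-basis of the kernel. The $\ell_i$ are the
functionals vanishing on the image of $A_0$ which restrict to an
$R$-basis of the dual of $V'/A_0V'$.

On polynomials $\ell_f(h)=[r_f^\ev,h-h|T]$. The map $h\mapsto h-h|T$
identifies the $h\in V$ with $h(0)=h(1)$, modulo constants, with the
span of $z,\dots,z^{w-1}$. An element of $W^\ev/pW^\ev$ which is
orthogonal to this span is a multiple of $1-z^w$. So $\overline W$ is
identified with a saturated submodule of the dual of $V'$. By Lemma
\ref{Lder} and a comparison of ranks, this submodule is the dual of
$V'/A_0V'$. Hence, if $f$ runs over a basis of $\calS$, the $\ell_f$
have determinant $\approx\Omega'$ with respect to the $\ell_i$. Lemmas
\ref{Lder} and \ref{LW}(iii) now give
$Z^*\approx Z_+(k)\pi^d\,\Omega/\Omega'$. Compare this with Lemma
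\ref{LFE} and use \eqref{eqHab}.
\end{proof}

\section{Shimura correspondence over the integers}\label{S6}

We define $u_k=\Gr/(\Gr^+\,\Omega)$.

\begin{prop}\label{Pu}
We have $u_k\approx1$ for every $k\ge2$.
\end{prop}

\begin{proof}
Write $a\sim b$ if $a/b\approx C$ for a number $C$ which depends only on
$k$ modulo $6$. Put
\[
x=2k-1,\qquad\kappa=\big(\Gamma(\tfrac14)\pi^{-3/4}\big)^{(-1)^k},
\]
and let $\beta=\frac13,-\frac13,0$ according as $k\equiv0,1,2\pmod3$. We
apply Proposition \ref{PRR} to the two determinants in \eqref{eqGr}, for
which $r-1$ is $x$ and $x/2$.

The differential $\eta^4dz$ and the vector $\Theta$ vanish nowhere, and
$\det\rho_0=\chi$. So at either elliptic point the exponent of $\chi$ is
$b=1$, and the exponents of $\rho_0$ are $0$ and $1$. As
$j(k)\equiv k\pmod3$, both representations in \eqref{eqGr} have
$\beta_{3,0}=\beta$. For $\chi^{-k}$ we have $\beta_{2,0}=(-1)^k/4$,
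while for $\rho_0\chi^{j(k)}$ we have $E_2=1$. By the recursion for the
gamma function, the gamma factors in $E_2$ and $E_3$ are all $\sim1$.
Since $e^{\Phi(i)}=\eta(i)^4=\Gamma(\frac14)^4/16\pi^3$, for $\chi^{-k}$
we obtain $E_2(x)\sim\kappa^x$. Moreover $K(x,1)\sim1$ and
$I(x)\sim\pi^{x/12}e^{Ax^2}$. By \eqref{eqZ1},
\[
\Gr\sim Z_+(k)Z_-(k)\,X,\qquad
X=\kappa^x\,e^{x\beta\Phi(z_3)}\,\pi^{x/12}e^{Ax^2}.
\]

For the plus space the cusp parameters are $1$ and $\alpha$, where
$\alpha=\frac14$ for even $k$ and $\alpha=\frac34$ for odd $k$. We have
$\Gamma(x/2)\approx\sqrt\pi$, $G(1+x/2)\sim\pi^{x/4}$ and
$\Gamma(\frac14)\Gamma(\frac34)\approx\pi$. Therefore
\[
K(x/2,1)\sim1,\qquad K(x/2,\alpha)\sim\kappa^{x/2},\qquad
I(x/2)^2\sim\pi^{x/24}e^{Ax^2/2}.
\]
By Proposition \ref{PZ}, $\Gr^+\sim c_{\rho_0\chi^{j(k)}}Z_+(k)X^{1/2}$.
Together with Proposition \ref{Pper} this gives
\[
u_k^2=\frac{\Gr}{(\Gr^+)^2}\cdot\frac{\Gr}{\Omega^2}
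\sim c_{\rho_0\chi^{j(k)}}^{-2}.
\]
Thus $u_k\approx C_k$, where $C_k$ is a function of $k$ modulo $6$ times
a function of $j(k)$ modulo $6$. By \eqref{eqj}, $C_{k+12}=C_k$, and
$C_kC_{k+3}=C_{k-3}C_{k+6}$ for even $k$. Taking $k=6,8,10$ expresses
$C_{12}$, $C_{11}$ and $C_{13}$ through $C_2,\dots,C_{10}$. So it
suffices to prove the proposition for $2\le k\le10$.

For $k=2,3,4,5,7$ we have $d=0$ and $u_k=1$. For $k=6,8,9,10$ we have
$d=1$. Let $D=1$ if $k$ is even and $D=-3$ if $k=9$. By the proof of
Lemma \ref{Lmonic}, the monic plus form has $c(|D|)=1$. So
$u_k\approx L^*(f,D)/\Omega$ by \eqref{eqKZ}. Also $r_f^\od=\pm\Omega P$,
where $P$ is the primitive odd period polynomial. Let
\[
P_0=z(z^2-1)^2(z^2-4)(4z^2-1).
\]
The polynomials $P$ are as follows, as one checks by substitution into
the equations of $W$.
\[
\begin{array}{c|l|l}
k&P/P_0&\\ \hline
6&1&\text{coefficient of }z^5\text{ in }P:\ 42\\
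8&9z^4-5z^2+9&\text{coefficient of }z^7\text{ in }P:\ -660\\
9&6z^6-z^4-z^2+6&[P,(3z+1)^8]=-252\\
10&27z^8-10z^6+17z^4-10z^2+27&\text{coefficient of }z^9\text{ in }P:\ 1430
\end{array}
\]
By the Mellin transform,
\[
L^*(f,D)=\pm2^k\sum_{a\bmod|D|}\chi_D(a)
\int_{a/|D|}^{i\infty}f(z)(|D|z-a)^{k-1}dz .
\]
For $D=1$ this is $\approx\Omega$ times the coefficient of $z^{k-1}$ in
$P$. For $k=9$, the substitution $z\mapsto z/(3z+1)$ shows that the
integral with $a=1$ is $\int_0^{i\infty}f(z)((3z-1)^8-(3z+1)^8)dz$, and
the term with $a=-1$ is its complex conjugate. So
$L^*(f,-3)\approx\Omega\,[P,(3z+1)^8]$. No number in the last column has
a prime factor greater than $2k$.
\end{proof}

Let $\bbT$ be the Hecke algebra over $\bbZ$. It acts on $\calS$, on
$\calS^+$ by \cite{K1}, and through $r^\od$ on the lattice $W^\od_\bbZ$
of integral odd period polynomials by \cite{Mn}. Let
$\calM=\Hom(\calS^+,\bbZ)$. It is spanned by the coefficient functionals
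$c_n$. By the Hecke relations, the $c_{|D|}$ with $D$ fundamental
generate it over $\bbT$. For $x\in\calM$ define
$\theta_x:W^\od\otimes\bbR\to\calS^+\otimes\bbR$ on eigenforms by
\[
\theta_x(r_f^\od)=x(g)\frac{\langle f,f\rangle}{\langle g,g\rangle}\,g .
\]
This is $\bbT$-linear in both variables. Put $\theta_D=\theta_{c_{|D|}}$.
Since $\rSh_Dg=c(|D|)f$, the map $\theta_D\circ r^\od$ is the adjoint of
$\rSh_D$, that is, the $D$-th Shintani lift.

\begin{lemma}\label{Lshin}
Let $P\in W^\od_\bbZ$ generate a $\bbT$-submodule of finite index
$i_P$. Then $x\mapsto\theta_x(P)$ maps $\calM$ into $\calS^+\otimes R$,
and its determinant is $\pm i_Pu_k$. In particular $u_k$ is rational.
\end{lemma}

\begin{proof}
By \cite[Theorem 3]{K2}, the $n$-th coefficient of $\theta_D(r_f^\od)$
is $\pm2^k$ times a sum of cycle integrals $\int f(z)Q(z,1)^{k-1}dz$,
over the classes of forms $Q$ of discriminant $n|D|$, weighted by a
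genus character. By Manin's continued fraction method \cite{Mn}, each
cycle integral equals $\int_0^{i\infty}fQ_1\,dz$ for an integral
polynomial $Q_1$ which is independent of $f$. Taking real parts, we see
that $\theta_D$ maps $W^\od$ into $\calS^+\otimes R$. By
$\bbT$-linearity the same is true of every $\theta_x$.

Write $P=\sum_fp_fr_f^\od$. Let $(x_a)$ and $(t_a)$ be $\bbZ$-bases of
$\calM$ and $\bbT$. Let $X=\det(x_a(g))$, and let $Y$ be the determinant
of the matrix of eigenvalues of the $t_a$ on the $f$. Since $\bbT$ is
dual to $\calS$, we have
\[
\prod_g\langle g,g\rangle=X^2\,\Gr^+,\qquad
\prod_f\langle f,f\rangle=Y^2\,\Gr,\qquad
i_P=\pm Y^2\,\Omega\prod_fp_f .
\]
The determinant of $(x_b(\theta_{x_a}P))$ is
$X^2\prod_fp_f\langle f,f\rangle/\langle g,g\rangle=\pm i_Pu_k$.
\end{proof}

Our main results now follow.

\begin{thm}\label{Tmain}
Let $k\ge2$. There is a unit $u_k$ of $\bbZ[1/(2k)!]$ such that, for
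every fundamental discriminant $D$ with $(-1)^kD>0$,
\[
\frac1\Omega\prod_fL^*(f,D)=u_k\,\big(\det(\rSh_D:\calS^+\to\calS)\big)^2 .
\]
The product is over the normalized eigenforms in $\calS\otimes\bbC$.
\end{thm}

\begin{proof}
The map $\rSh_D$ takes the orthogonal basis $(g)$ to the orthogonal
system $(c(|D|)f)$. By \eqref{eqKZ} it multiplies the squared norm of
$g$ by $L^*(f,D)$. Hence $\prod_fL^*(f,D)=(\det\rSh_D)^2\,\Gr/\Gr^+$. By
Proposition \ref{Pu} and Lemma \ref{Lshin}, $u_k$ is a unit of $R$.
\end{proof}

\begin{thm}\label{Tshin}
Let $p>2k$ be a prime which does not divide the numerator of $B_{2k}$.
Then the Shintani lifts generate the plus space over $\bbZ_p$:
\[
\calS^+\otimes\bbZ_p=\sum_D\theta_D(W^\od\otimes\bbZ_p).
\]
Moreover the Hecke module $\calS^+\otimes\bbZ_p$ is isomorphic to its
$\bbZ_p$-dual.
\end{thm}

\begin{proof}
For such $p$ the mod $p$ Galois representations of the eigenforms of
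weight $2k$ are irreducible, by the argument of \cite[Lemma 8]{SD}. By
\cite[Theorem 2.1]{FJ}, the parabolic cohomology of $\Gamma$ with values
in $V\otimes\bbZ_p$ is then free of rank two over $\bbT\otimes\bbZ_p$.
It is the direct sum of $W^\od\otimes\bbZ_p$ and
$\overline W\otimes\bbZ_p$. So $W^\od\otimes\bbZ_p$ is free of rank one,
and we can choose $P$ in Lemma \ref{Lshin} with $p\nmid i_P$. By Theorem
\ref{Tmain}, the map $x\mapsto\theta_x(P)$ is an isomorphism
$\calM\otimes\bbZ_p\to\calS^+\otimes\bbZ_p$. Both assertions follow.
\end{proof}

We finish with a single eigenform $f$. Let $p$ be as in Theorem
\ref{Tshin}. Let $\calO$ be the valuation ring of a prime above $p$ in a
real number field which contains all Hecke eigenvalues in weight $2k$.
Scale $g$, and choose the period $\Omega_f$, so that the coefficients of
$g$ generate $\calO$, and so do those of $r_f^\od/\Omega_f$. Let $e_f$
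be the idempotent of $f$. The congruence numbers $\eta_f$ and $\eta_g$
are defined by
\[
e_f(\calS\otimes\calO)=\eta_f^{-1}\calO f,\qquad
e_f(\calS^+\otimes\calO)=\eta_g^{-1}\calO g .
\]

\begin{cor}\label{Cgcd}
We have equalities of ideals
\[
\sum_D\frac{L^*(f,D)}{\Omega_f}\,\calO
=\frac{\langle f,f\rangle}{\langle g,g\rangle\,\Omega_f}\,\calO
=\frac{\eta_f}{\eta_g}\,\calO .
\]
In particular, if $f$ is congruent to no other eigenform modulo the
maximal ideal of $\calO$, then $L^*(f,D)/\Omega_f$ is a unit for some
$D$.
\end{cor}

\begin{proof}
The $c(|D|)$ generate $\calO$, so the first equality follows from
\eqref{eqKZ}. By the duality of $\bbT$ and $\calS$, the element
$\eta_fe_f$ generates the multiples of $e_f$ in $\bbT\otimes\calO$. With
$P$ as in the last proof, $\eta_fe_fP$ is therefore a unit multiple of
$r_f^\od/\Omega_f$. Let $x$ run over $\calM\otimes\calO$. The elements
$\theta_x(\eta_fe_fP)$ fill out
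$\eta_fe_f(\calS^+\otimes\calO)=(\eta_f/\eta_g)\calO g$. By the
definition of $\theta_x$ they also fill out
$\langle f,f\rangle\langle g,g\rangle^{-1}\Omega_f^{-1}\calO g$. This is
the second equality. If $f$ has no congruences, then
$e_f\in\bbT\otimes\calO$ and both congruence numbers are units.
\end{proof}

\end{document}
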